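\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,mathtools,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\im}{\mathsf{im}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\sfP}{\mathsf{P}}

\title[Matrix degenerate Kato estimates without stopping times]
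{Matrix degenerate Kato square root estimates without stopping times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brocchi and Ros\'en on quadratic
estimates and bounded $H^\infty$ functional calculus for first-order systems
with matrix degenerate coefficients. The proof includes the harmonic analysis,
which was previously imported from the scalar weighted theory. We approximate by
local null solutions on dyadic boxes, and sum the errors using Pythagoras'
theorem and Lagrange interpolation in a parameter.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Kato square root estimate
\[
  \|\sqrt{-\dv A\nabla}\,u\|_{L^2(\R^d)}\eqsim\|\nabla u\|_{L^2(\R^d)}
\]
for bounded accretive $A$ was proved in \cite{CMM} for $d=1$ and in
\cite{AHLMT} for all $d$. Cruz-Uribe and Rios \cite{CR} allowed $A$ to
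degenerate like a scalar $A_2$ weight. Brocchi and Ros\'en \cite{BR24} allowed
it to degenerate like a matrix weight $W$ on an open set $\Omega\subseteq\R^d$,
with a separate weight $\mu$ for scalar functions. In the first-order framework
of \cite{AKM}, they consider
\begin{equation}\label{eq:Dtilde}
  \widetilde D=\begin{bmatrix}0&I&-\mu^{-1}\dv W\\ I&0&0\\ \nabla&0&0\end{bmatrix}
  \quad\text{on}\quad
  \widetilde\cH=L^2(\Omega,\mu)\oplus L^2(\Omega,\mu)\oplus L^2(\Omega;\C^d,W).
\end{equation}
Their main result, \cite[Theorem 2.4]{BR24}, gives quadratic estimates and a
bounded $H^\infty$ functional calculus for $\widetilde B\widetilde D$ and
$\widetilde D\widetilde B$, for every bounded accretive multiplier
$\widetilde B$. The hypothesis is that $\mu W^{-1}$ is the metric of a complete
manifold $M$ with lower bounds on Ricci curvature and injectivity radius, on
which $\mu\dd x$ has a local $A_2$ density $\nu$. The Kato estimate for the
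matrix degenerate operator is a corollary. We prove this result again, as
Theorem~\ref{thm:main} below.

The existing proof has three layers. In \cite{BR24} the problem is moved to an
operator $DB$ on $M$ with the single weight $\nu$. Auscher, Morris and Ros\'en
\cite{AMR} localise that problem to charts, and extend the weight and the
coefficients to $\R^d$. The Euclidean estimate is then the main theorem of
Auscher, Ros\'en and Rule \cite{ARR}. It rests on off-diagonal estimates,
weighted Littlewood--Paley theory, a reduction to a Carleson measure estimate, a
corona decomposition of the weight, and a further stopping time for $Tb$ test
functions. The extension to locally cylindrical manifolds in \cite{BR26} builds
on the same scheme. Shorter second-order proofs of Kato estimates exist, see
\cite{AEN,BHSTW}, but they do not treat multipliers which fail to be block
diagonal.

We keep the passage to $M$, which is proved in Appendix~\ref{app}, and replace
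the other two layers. The idea is to split $f\in\im(D)$, on each dyadic box $Q$
in a chart, as
\begin{equation}\label{eq:idea}
  f=h_Q+Dz_Q,\qquad\text{with}\qquad
  \sum_Q\ell(Q)^{-2}\|z_Q\|_{L^2(Q,\nu)}^2\lesssim\|f\|^2,
\end{equation}
where $DBh_Q=0$ in $Q$ up to a term of order zero. We take for $h_Q$ the null
solution of least norm which shares $2d+1$ moments with $f$. A null solution on
$Q$ is also one on every smaller box, so Pythagoras' theorem compares
consecutive scales. This gives a Hilbert space lemma, proved in
\S\ref{sec:tree}, from which \eqref{eq:idea} follows in \S\ref{sec:boxes}. One
Caccioppoli inequality then turns \eqref{eq:idea} into the quadratic estimate,
in \S\ref{sec:QE}. No stopping time is needed because $h_Q$ is chosen afresh on
every box, so that its moments never degenerate. We also need no off-diagonal
estimate, maximal function or singular integral, and nothing is extended outside
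a chart.

Several ideas are borrowed. The parameter in \S\ref{sec:tree}, and the use of
Cramer's rule to extrapolate in it, come from the proof of the matrix Carleson
embedding theorem by Culiuc and Treil \cite{CT}, who credit Nazarov and
\cite{NPTV}. Our observation is that their Bellman function, built from
projections onto null solutions and evaluated at the negative parameter $-1$,
also does the work of the $Tb$ argument. Comparing local solutions through an
additivity defect, and summing moments over scales, are familiar from
quantitative homogenisation \cite{AKuM}. The functions $h_Q$ generalise the
adapted martingales of Coifman, Jones and Semmes \cite{CJS}, and
Lemma~\ref{lem:angle} plays the role of the test functions of \cite{AHLMT}.
Estimate \eqref{eq:idea} is a version of Dorronsoro's theorem \cite{Dor}. For
the Laplacian on metric measure spaces, such harmonic approximations and their
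patching by Caccioppoli's inequality appear in the work of Hyde \cite{Hyde}.

\section*{Preliminaries}

\subsection*{Notations}
Implicit constants in $\lesssim$ and $\eqsim$ depend only on $d$, the lower
bounds on Ricci curvature and injectivity radius, $R$, $[\nu]_{A_2^R}$, and the
boundedness and accretivity constants of the multiplier. Inner products are
linear in the first variable. For a Hermitian form $a$ we write $a(X)=a(X,X)$.

\subsection*{Bisectorial operators and quadratic estimates}
A closed, densely defined operator $T$ is bisectorial if its spectrum lies in a
bisector $S_\omega=\{\lambda:|\arg(\pm\lambda)|\le\omega\}\cup\{0\}$ with
$\omega<\pi/2$, and $\operatorname{dist}(\lambda,S_\omega)\|(\lambda-T)^{-1}\|$
is bounded outside $S_\omega$. It satisfies quadratic estimates if
\begin{equation}\label{eq:QE}
  \int_0^\infty\|tT(I+t^2T^2)^{-1}f\|^2\,\frac{\dd t}{t}\lesssim\|f\|^2
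  \qquad\text{for all }f.
\end{equation}
We use two abstract facts about operators in a Hilbert space $\cH$.
\begin{enumerate}
\item[(F1)] If $D$ is self-adjoint and $B$ is bounded with
  $\Real\langle Bf,f\rangle\gtrsim\|f\|^2$, then $DB$ is bisectorial and
  $\cH=\ker(DB)\oplus\overline{\im(D)}$ topologically. The constants depend only
  on those of $B$. See \cite[Proposition 3.3]{AAM}.
\item[(F2)] If $T$ is bisectorial and both $T$ and $T^*$ satisfy \eqref{eq:QE},
  then $T$ has a bounded $H^\infty$ functional calculus on every larger open
  bisector. This is McIntosh's theorem, see \cite{ADM}.
\end{enumerate}
Now $BD$ is similar to $DB$, and $(DB)^*=B^*D$ is similar to $DB^*$. Our class
of multipliers is closed under adjoints. It is therefore enough to prove
\eqref{eq:QE} for $T=DB$ and $f\in\im(D)$.

\subsection*{Weights and operators}
A weight $\nu$ on $M$ is in $A_2^R(M)$ if the supremum $[\nu]_{A_2^R}$ of
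$\fint\nu\dd y\fint\nu^{-1}\dd y$, over geodesic balls of radius less than $R$,
is finite. Here $\dd y$ is Riemannian measure. A scalar or matrix weight $W$ is
in $A_2^\loc(\Omega)$ if $|(\fint W)^{1/2}(\fint W^{-1})^{1/2}|$ is bounded over
the balls contained in any given compact subset of $\Omega$. With
$G=\mu\oplus\mu\oplus W$, a multiplier $\widetilde B$ is $G$-bounded and
$G$-accretive if $G^{1/2}\widetilde BG^{-1/2}$ is bounded and accretive,
uniformly almost everywhere.

Put $\dd m=\nu\dd y$. We write $\langle\cdot,\cdot\rangle_Q$ and $\|\cdot\|_Q$
for the inner product and norm of $L^2(Q)=L^2(Q,m)$, for sections of any of our
bundles. For open $Q$, the space $H^1(Q)$ consists of the $u\in L^2(Q)$ with
weak gradient in $L^2(Q)$. On $\cH=L^2(M;\C\oplus\C\oplus TM,m)$ we consider
\begin{equation}\label{eq:D}
  D(z_0,z_1,z_2)=(z_1+\nabla^*z_2,\;z_0,\;\nabla z_0),
  \qquad \nabla^*=-\nu^{-1}\dv\nu .
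\end{equation}
Both $D$ and $\widetilde D$ have their maximal distributional domains, and both
are self-adjoint by Lemma~\ref{lem:dense}. Note that
$\im(D)=\{(\alpha,u,\nabla u):\alpha\in L^2(M),\ u\in H^1(M)\}$.

\subsection*{Charts}
Let $M$ be complete, with Ricci curvature bounded below and positive injectivity
radius, and let $\nu\in A_2^R(M)$. By Anderson and Cheeger
\cite[Theorem 0.3]{AC}, there is $r_0>0$, depending only on $d$ and these two
bounds, such that every ball of radius $r_0$ carries smooth coordinates in which
Riemannian and Euclidean lengths agree up to a factor $2$.

Take $r=\min(r_0,R)/(100\sqrt d)$ and a maximal $r$-separated set $\{y_i\}$.
Dilate the coordinates around $y_i$ by $1/(6r)$, and translate them so that
$y_i$ is the point $(\frac23,\dots,\frac23)$. This gives charts
$\varphi_i\colon(-1,2)^d\to M$ such that
\begin{itemize}
\item $|\mathrm d\varphi_i\,\xi|\eqsim|\xi|$, and each image has diameter less
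  than $R/2$;
\item the sets $\varphi_i((\frac13,1)^d)\supseteq B(y_i,r)$ cover $M$;
\item the images have bounded overlap, by Bishop--Gromov volume comparison.
\end{itemize}
We identify subsets of $(-1,2)^d$ with their images and write $\dd m=w\dd x$ in
a chart, so that $w\eqsim\nu$. A box $Q$ with all sides comparable to $\ell$
lies in a geodesic ball of radius less than $R$ and of volume $\lesssim\ell^d$,
again by volume comparison. Hence
\begin{equation}\label{eq:A2}
  m(Q)\int_Qw^{-1}\dd x\lesssim|Q|^2 ,
\end{equation}
where $|Q|$ is Lebesgue measure.

\subsection*{Sobolev homeomorphisms}
As in \cite{BR24}, a homeomorphism $\rho\colon\Omega\to M$ is called
$W^{1,1}_\loc$ if both $\rho$ and $\rho^{-1}$ are in $W^{1,1}_\loc$. Its
Jacobian is $J_\rho=\det(\mathrm d\rho^\star\mathrm d\rho)^{1/2}$. The weight on
$M$ will be defined by $\nu\circ\rho=\mu/J_\rho$. The right-hand side is only
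defined almost everywhere, so this determines a weight on $M$ precisely when
$\rho$ maps null sets to null sets. We therefore read this property as part of
the hypothesis on $\nu$. It is equivalent to the change of variables formula for
$\rho$, which is used throughout \cite{BR24}.

\section{Nested subspaces on a tree}\label{sec:tree}

Let $\cD_0=\{Q_0\},\cD_1,\cD_2,\dots$ be finite partitions of a measure space
$Q_0$, up to null sets, each refining the previous one. Let $\cD$ be their
disjoint union. For $Q\in\cD_k$, the symbol $Q'$ always ranges over the children
of $Q$, that is, the members of $\cD_{k+1}$ contained in $Q$.

\begin{lemma}\label{lem:tree}
Let $V\subseteq L^2(Q_0)$ have finite dimension $n$. For $Q\in\cD$, let
$N_Q\subseteq L^2(Q)$ be a closed subspace with orthogonal projection $p_Q$.
Assume that, for some $\kappa>0$ and all $Q$,
\begin{enumerate}
\item[(i)] restriction maps $N_Q$ into $N_{Q'}$;
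\item[(ii)] $\|p_QX\|_Q\ge\kappa\|X\|_Q>0$ for all $X\in V\setminus\{0\}$.
\end{enumerate}
Then for every $f\in L^2(Q_0)$ there are $h_Q\in N_Q$ such that $f-h_Q\perp V$
in $L^2(Q)$, $\|h_Q\|_Q\le\kappa^{-1}\|f\|_Q$, and
\[
  \sum_{Q\in\cD}\sum_{Q'}\|h_{Q'}-h_Q\|_{Q'}^2\le C(n,\kappa)\|f\|_{Q_0}^2 .
\]
\end{lemma}

\begin{proof}
For $s\ge-1$, consider the Hermitian forms on $V$ given by
\[
  a_{Q,s}(X)=\|X\|_Q^2+s\|X-p_QX\|_Q^2,\qquad
  \delta_Q(X)=\sum_{Q'}\|p_{Q'}X-p_QX\|_{Q'}^2 .
\]
By (ii), $a_{Q,s}(X)\ge a_{Q,-1}(X)=\|p_QX\|_Q^2\ge\kappa^2\|X\|_Q^2$. By (i),
$X-p_{Q'}X$ is orthogonal to $p_{Q'}X-p_QX$ in $L^2(Q')$, so Pythagoras' theorem
gives
\begin{equation}\label{eq:pyth}
  a_{Q,s}=\sum_{Q'}a_{Q',s}+s\,\delta_Q .
\end{equation}
Define $X_{Q,s}\in V$ and $b_{Q,s}\ge0$ by
\[
  a_{Q,s}(X_{Q,s},Y)=\langle f,Y\rangle_Q\quad\text{for all }Y\in V,
  \qquad b_{Q,s}=a_{Q,s}(X_{Q,s})=\langle f,X_{Q,s}\rangle_Q .
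\]
By Cauchy--Schwarz, $b_{Q,s}\le\kappa^{-2}\|f\|_Q^2$. Expanding the squares and
using \eqref{eq:pyth},
\begin{align*}
  \sum_{Q'}a_{Q',s}(X_{Q',s}-X_{Q,s})
  &=\sum_{Q'}b_{Q',s}-2\Real\langle f,X_{Q,s}\rangle_Q+\sum_{Q'}a_{Q',s}(X_{Q,s})\\
  &=\sum_{Q'}b_{Q',s}-b_{Q,s}-s\,\delta_Q(X_{Q,s}).
\end{align*}
The terms $b$ telescope. Hence, for all $k$ and all $s\ge-1$,
\begin{equation}\label{eq:tele}
  \sum_{Q\in\cD_0\cup\dots\cup\cD_k}
  \Big(\sum_{Q'}a_{Q',s}(X_{Q',s}-X_{Q,s})+s\,\delta_Q(X_{Q,s})\Big)
  \le\kappa^{-2}\|f\|_{Q_0}^2 .
\end{equation}
For $s\ge1$ all terms are non-negative, and so
$\sum_Q\delta_Q(X_{Q,s})\le\kappa^{-2}\|f\|_{Q_0}^2$.

We transfer this bound to $s=-1$. Write
$a_{Q,s}(X,Y)=\langle(I+sK_Q)X,Y\rangle_Q$, where $K_Q$ is self-adjoint on
$(V,\langle\cdot,\cdot\rangle_Q)$ and $0\le K_Q\le1-\kappa^2$. Then
$X_{Q,s}=(I+sK_Q)^{-1}X_{Q,0}$. By Cramer's rule, $\det(I+sK_Q)X_{Q,s}$ is a
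polynomial in $s$ of degree less than $n$. Lagrange interpolation at
$s=1,\dots,n$ gives
\[
  X_{Q,-1}=\sum_{s=1}^n\lambda_s\,\frac{\det(I+sK_Q)}{\det(I-K_Q)}\,X_{Q,s},
\]
where the $\lambda_s$ depend only on $n$. The quotients of determinants lie
between $0$ and $(n+1)^n\kappa^{-2n}$. Since $\delta_Q^{1/2}$ is a seminorm, we
obtain
\begin{equation}\label{eq:minus}
  \sum_{Q\in\cD}\delta_Q(X_{Q,-1})\le C(n,\kappa)\|f\|_{Q_0}^2 .
\end{equation}

Write $X_Q=X_{Q,-1}$ and set $h_Q=p_QX_Q$. Then $\|h_Q\|_Q^2=b_{Q,-1}$, and
$\langle h_Q,Y\rangle_Q=a_{Q,-1}(X_Q,Y)=\langle f,Y\rangle_Q$ for $Y\in V$. On
$Q'$ we have
\[
  h_{Q'}-h_Q=p_{Q'}(X_{Q'}-X_Q)+(p_{Q'}X_Q-p_QX_Q).
\]
The squared norms of the last terms add up to the left-hand side of
\eqref{eq:minus}. The first term has squared norm $a_{Q',-1}(X_{Q'}-X_Q)$, and
these are summed by \eqref{eq:tele} with $s=-1$, together with \eqref{eq:minus}.
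\end{proof}

\begin{remark}
Let $V$ be the constants and $N_Q=\C b$, for a bounded accretive function $b$.
Then $h_Q=b\int_Qf/\int_Qb$, and Lemma~\ref{lem:tree} is the square function
estimate for adapted martingales from \cite{CJS}.
\end{remark}

\section{Approximation by null solutions}\label{sec:boxes}

In this section and the next, $M$ and $\nu$ are as in the Preliminaries, and $B$
is a uniformly bounded and pointwise accretive multiplier on $\cH$.

Fix a chart and an open unit cube $Q_0$ with closure in $(-1,2)^d$. We form
$\cD_{k+1}$ by cutting each box of $\cD_k$ into \emph{two} halves, cycling
through the coordinate directions. The sides of $Q\in\cD_k$ are comparable to
$\ell(Q)=\ell_k=2^{-k/d}$, and $\cD_{dj}$ consists of cubes of side $2^{-j}$.
The point of halving is that \emph{each child shares a whole face with its
parent}. By \eqref{eq:A2} we have $H^1(Q)\subseteq W^{1,1}(Q)$, so the
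unweighted mean $\fint_\Gamma u$ of $u\in H^1(Q)$ over a face $\Gamma$ is
defined.

The following is a form of the weighted Poincar\'e inequality of \cite{FKS}.

\begin{lemma}\label{lem:poincare}
If $Q\in\cD$, $u\in H^1(Q)$ and $\Gamma$ is a face of $Q$, then
$\|u-\fint_\Gamma u\|_Q\lesssim\ell(Q)\|\nabla u\|_Q$.
\end{lemma}

\begin{proof}
Let $P\in\cD$, $P\subseteq Q$, and let $\Sigma$ be a face of $P$. The
fundamental theorem of calculus, Cauchy--Schwarz and \eqref{eq:A2} give
\begin{equation}\label{eq:face}
  \Big|\fint_Pu\dd x-\fint_\Sigma u\Big|
  \lesssim\ell(P)\fint_P|\nabla u|\dd x
  \lesssim\ell(P)\,m(P)^{-1/2}\|\nabla u\|_P .
\end{equation}
Let $E_ju$ equal $\fint_Pu\dd x$ on each $P\in\cD_j$. Applying \eqref{eq:face}
to a parent and a child with their common face, we get
$\|E_{j+1}u-E_ju\|_Q\lesssim\ell_j\|\nabla u\|_Q$ whenever $\ell_j\le\ell(Q)$.
Since $E_ju\to u$ almost everywhere, summing over $j$ gives
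$\|u-\fint_Qu\dd x\|_Q\lesssim\ell(Q)\|\nabla u\|_Q$. Now use \eqref{eq:face}
with $P=Q$.
\end{proof}

We next choose the spaces for Lemma~\ref{lem:tree}. Consider the closed
subspaces of $L^2(Q)$
\begin{align*}
  \cR_Q&=\{(\alpha,u,\nabla u):\alpha\in L^2(Q),\ u\in H^1(Q)\},\\
  U_Q&=\text{the closure of }
   \Big\{(\alpha,\phi,\nabla\phi)\in\cR_Q:\int_Q\alpha\dd m=0,\ \phi\in C_c^\infty(Q)\Big\},\\
  N_Q&=\{h\in\cR_Q:Bh\perp U_Q\}.
\end{align*}
Extension by zero maps $U_{Q'}$ into $U_Q$, so hypothesis (i) holds. Let
$\dom_Q(D)$ be the set of $z\in L^2(Q)$ for which $Dz$, computed in the sense of
distributions in $Q$, is in $L^2(Q)$. If $h\in N_Q$, then $(Bh)_0$ is constant
and $(Bh)_1+\nabla^*(Bh)_2=0$ in $Q$. By \eqref{eq:D}, $DBh=(0,(Bh)_0,0)$ in
$Q$. Thus
\begin{equation}\label{eq:null}
  Bh\in\dom_Q(D)\quad\text{and}\quad\|DBh\|_Q\lesssim\|h\|_Q
  \qquad\text{for }h\in N_Q .
\end{equation}

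Let $V$ be the space, of dimension $2d+1$, of sections
\[
  X=(c,\;w^{-1}\dv_xF,\;w^{-1}F),\qquad
  F=\sum_{j=1}^d(c_j+c_j'x_j)\,\partial_j,\qquad c,c_j,c_j'\in\C ,
\]
where $\dv_xF=\sum_jc_j'$ is the Euclidean divergence. These $F$ are the lowest
order Raviart--Thomas fields \cite{RT}. For $f=(\alpha,u,\nabla u)\in\cR_Q$,
Gauss' theorem gives
\begin{equation}\label{eq:pairing}
  \langle f,X\rangle_Q=\bar c\int_Q\alpha\dd m+\int_Q\dv_x(u\overline F)\dd x
  =\bar c\int_Q\alpha\dd m+\sum_\Gamma\int_\Gamma u\;\overline F\cdot\mathbf n .
\end{equation}
The normal component $F\cdot\mathbf n$ is constant on each face $\Gamma$ of $Q$,
and these $2d$ constants are arbitrary. So \emph{$f\perp V$ in $L^2(Q)$ if and
only if $\int_Q\alpha\dd m=0$ and $u$ has mean zero on every face of $Q$}. In
particular $U_Q\perp V$.

\begin{lemma}\label{lem:angle}
For $Q\in\cD$ and $X\in V\setminus\{0\}$ we have
$\|p_QX\|_Q\gtrsim\|X\|_Q>0$.
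\end{lemma}

\begin{proof}
Clearly $X$ does not vanish on $Q$. Let $\beta=\dv_xF$, and let $q$ be the
quadratic polynomial with Euclidean gradient $F$ and $\int_Qq\dd x=0$. Put
$E^2=|\beta|^2+\fint_Q\sum_j|F_j|^2\dd x$. Since $F$ is affine,
$|F|+|q|\lesssim E$ on $Q$. Take $f=(c,u,\nabla u)$ with
$u=(\beta+q)|Q|/m(Q)$. By \eqref{eq:pairing},
\[
  \langle f,X\rangle_Q=|c|^2m(Q)+E^2|Q|^2/m(Q)\eqqcolon\Lambda .
\]
The bounds on $F$ and $q$ give $\|f\|_Q^2\lesssim\Lambda$, and with
\eqref{eq:A2} they give $\|X\|_Q^2\lesssim\Lambda$. By the Lax--Milgram lemma,
there is $f'\in U_Q$ with $B(f-f')\perp U_Q$ and $\|f'\|_Q\lesssim\|f\|_Q$. Then
$f-f'\in N_Q$ and $f'\perp X$. Therefore
\[
  \Lambda=\langle f-f',X\rangle_Q=\langle f-f',p_QX\rangle_Q
  \lesssim\Lambda^{1/2}\|p_QX\|_Q ,
\]
and $\|X\|_Q\lesssim\Lambda^{1/2}\lesssim\|p_QX\|_Q$.
\end{proof}

\begin{prop}\label{prop:approx}
Let $f\in\cR_{Q_0}$. For each $Q\in\cD$ there are $h_Q\in N_Q$ and
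$z_Q\in\dom_Q(D)$ such that $f=h_Q+Dz_Q$ in $Q$, $\|h_Q\|_Q\lesssim\|f\|_Q$, and
\[
  \sum_{Q\in\cD}\ell(Q)^{-2}\|z_Q\|_Q^2\lesssim\|f\|_{Q_0}^2 .
\]
\end{prop}

\begin{proof}
Write $f=(\alpha,u,\nabla u)$, and let $h_Q=(\alpha_Q,u_Q,\nabla u_Q)$ be given
by Lemma~\ref{lem:tree}. Then $\alpha_Q$ and $\alpha$ have the same
$m$-integral over $Q$, and $u_Q$ and $u$ have the same mean on each face of $Q$.
Let $h^j,\alpha^j,u^j$ equal $h_P,\alpha_P,u_P$ on each $P\in\cD_j$, and put
$e^j=h^{j+1}-h^j$. Thus $\sum_j\|e^j\|_{Q_0}^2\lesssim\|f\|_{Q_0}^2$. Fix
$Q\in\cD_k$ and set
\[
  \sigma_Q=\sum_{j\ge k}\ell_j\|e^j\|_Q .
\]

If $P'$ is a child of $P$, then $u_{P'}-u_P$ has mean zero on their common face.
Also $u-u_P$ has mean zero on each face of $P$. For $j\ge k$,
Lemma~\ref{lem:poincare} therefore gives
\[
  \|u^{j+1}-u^j\|_Q\lesssim\ell_j\|e^j\|_Q,\qquad
  \|u-u^j\|_Q\lesssim\ell_j\|f-h^j\|_Q\lesssim\ell_j\|f\|_Q\to0 .
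\]
Telescoping, we get $\|u-u_Q\|_Q\lesssim\sigma_Q$.

Both $\alpha^{j+1}-\alpha^j$ and $\alpha-\alpha^j$ have $m$-integral zero over
each $P\in\cD_j$. Let $\phi\in C_c^\infty(Q)$. Subtracting a constant from
$\phi$ on each $P$ and using Lemma~\ref{lem:poincare},
\[
  |\langle\alpha^{j+1}-\alpha^j,\phi\rangle_Q|\lesssim\ell_j\|e^j\|_Q\|\nabla\phi\|_Q,
  \qquad
  |\langle\alpha-\alpha^j,\phi\rangle_Q|\lesssim\ell_j\|f\|_Q\|\nabla\phi\|_Q\to0 .
\]
Hence $|\langle\alpha-\alpha_Q,\phi\rangle_Q|\lesssim\sigma_Q\|\nabla\phi\|_Q$.
The Riesz representation theorem gives a vector field $v_Q$ with
$\nabla^*v_Q=\alpha-\alpha_Q$ in $Q$ and $\|v_Q\|_Q\lesssim\sigma_Q$.

By \eqref{eq:D}, $z_Q=(u-u_Q,0,v_Q)$ satisfies $Dz_Q=f-h_Q$ in $Q$. By
Cauchy--Schwarz,
$\|z_Q\|_Q^2\lesssim\sigma_Q^2\lesssim\ell_k\sum_{j\ge k}\ell_j\|e^j\|_Q^2$.
Consequently
\[
  \sum_{Q\in\cD}\ell(Q)^{-2}\|z_Q\|_Q^2
  \lesssim\sum_{j\ge0}\|e^j\|_{Q_0}^2\sum_{k\le j}\frac{\ell_j}{\ell_k}
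  \lesssim\|f\|_{Q_0}^2 .\qedhere
\]
\end{proof}

\section{Quadratic estimates}\label{sec:QE}

Put $P_t=(I+(tDB)^2)^{-1}$ and $\Theta_t=tDBP_t$. These operators are uniformly
bounded by (F1). For $z\in\dom_Q(D)$ and real $\eta\in C_c^\infty(Q)$, the
product rule shows that $\eta z\in\dom(D)$ and $D(\eta z)=\eta Dz+[D,\eta]z$.
Here $[D,\eta]$ is a multiplier of pointwise norm at most $|\nabla\eta|$. We
need the following Caccioppoli inequality.

\begin{lemma}\label{lem:cacc}
Let $f\in\cH$, and suppose that $f=h+Dz$ in a box $Q$, with $h\in N_Q$ and
$z\in\dom_Q(D)$. Let $\eta\in C_c^\infty(Q)$ satisfy $0\le\eta\le1$ and
$t|\nabla\eta|\le\delta\le1$. Then
\[
  \|\eta\,\Theta_tf\|_Q\lesssim t^{-1}\|z\|_Q+t\|h\|_Q+\delta\|\Theta_tf\|_Q .
\]
\end{lemma}

\begin{proof}
On $Q$, put $\zeta=B\Theta_tf-t^{-1}z$. Since $tDB\Theta_tf=f-P_tf$, we have
$tD\zeta=h-P_tf$. By \eqref{eq:null} we may apply $tDB$ to this identity, and we
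get $t^2DBD\zeta=tDBh-\Theta_tf$. Substituting
$\Theta_tf=B^{-1}(\zeta+t^{-1}z)$ gives
\[
  B^{-1}\zeta+t^2DBD\zeta=tDBh-t^{-1}B^{-1}z\eqqcolon\xi\qquad\text{in }Q .
\]
Pair this with the compactly supported $\eta^2\zeta\in\dom(D)$. As $D$ is
symmetric,
\[
  \langle B^{-1}\eta\zeta,\eta\zeta\rangle_Q
  +t^2\langle B\eta D\zeta,\;\eta D\zeta+2[D,\eta]\zeta\rangle_Q
  =\langle\eta\xi,\eta\zeta\rangle_Q .
\]
Both $B$ and $B^{-1}$ are accretive. Taking real parts,
\[
  \|\eta\zeta\|_Q^2+\|t\eta D\zeta\|_Q^2
  \lesssim\delta\|t\eta D\zeta\|_Q\|\zeta\|_Q+\|\xi\|_Q\|\eta\zeta\|_Q .
\]
Hence $\|\eta\zeta\|_Q\lesssim\|\xi\|_Q+\delta\|\zeta\|_Q$. Inserting the
definitions of $\zeta$ and $\xi$, and using \eqref{eq:null}, proves the claim.
\end{proof}

\begin{prop}\label{prop:QE}
The operator $DB$ satisfies the quadratic estimate \eqref{eq:QE}.
\end{prop}

\begin{proof}
By (F1) we may assume that $f=(\alpha,u,\nabla u)\in\im(D)$. Since
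$f=D(u,\alpha,0)$,
\begin{equation}\label{eq:large}
  \|\Theta_tf\|=t^{-1}\|(I-P_t)B^{-1}(u,\alpha,0)\|\lesssim t^{-1}\|f\| .
\end{equation}

For small $t$ we use the well-known one-third trick. In every chart, apply
Proposition~\ref{prop:approx} to the $2^d$ cubes $Q_0=\frac13\tau+(0,1)^d$,
$\tau\in\{0,1\}^d$. For $j\ge0$, let $\cQ_j$ list the cubes of side $2^{-j}$
from all these trees. Each family $\cQ_j$ has bounded overlap, uniformly in $j$.
Using this for $j=0$, we get
\begin{equation}\label{eq:global}
  \sum_{j\ge0}4^j\sum_{Q\in\cQ_j}\|z_Q\|_Q^2\lesssim\|f\|^2 .
\end{equation}
The lattices $2^{-j}\mathbb Z$ and $\frac13+2^{-j}\mathbb Z$ are $2^{-j}/3$
apart. So each coordinate of a point in $(\frac13,1)^d$ is at distance at least
$2^{-j}/6$ from one of them. It follows that the closed concentric cubes
$\frac23Q$, $Q\in\cQ_j$, cover $M$. Choose $\eta_Q\in C_c^\infty(Q)$ equal to
$1$ on $\frac23Q$, with $0\le\eta_Q\le1$ and $|\nabla\eta_Q|\lesssim2^j$.

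Let $2^jt$ be small enough for Lemma~\ref{lem:cacc} to apply. Squaring and
summing over $\cQ_j$,
\[
  \|\Theta_tf\|^2\le\sum_{Q\in\cQ_j}\|\eta_Q\Theta_tf\|_Q^2
  \lesssim t^{-2}\sum_{Q\in\cQ_j}\|z_Q\|_Q^2+t^2\|f\|^2+(2^jt)^2\|\Theta_tf\|^2 .
\]
The last term can be absorbed if $2^jt\le\varepsilon$, for some
$\varepsilon>0$ depending only on the structural constants. Thus
\[
  \|\Theta_tf\|^2\lesssim4^j\sum_{Q\in\cQ_j}\|z_Q\|_Q^2+4^{-j}\|f\|^2
  \qquad\text{for }\varepsilon2^{-j-1}<t\le\varepsilon2^{-j}.
\]
Integrate against $\dd t/t$ and sum over $j\ge0$ using \eqref{eq:global}. The
range $t>\varepsilon$ is covered by \eqref{eq:large}.
\end{proof}

We arrive at \cite[Theorem 2.4]{BR24}.

\begin{theorem}\label{thm:main}
Let $M$ be a complete smooth Riemannian manifold with Ricci curvature bounded
from below and positive injectivity radius. Let $\Omega\subseteq\R^d$ be open,
let $\mu,W\in A_2^\loc(\Omega)$ be a scalar and a matrix weight, and let
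$\rho\colon\Omega\to M$ be a $W^{1,1}_\loc$ homeomorphism with
\[
  \mathrm d\rho^\star\mathrm d\rho=\mu W^{-1}\quad\text{almost everywhere.}
\]
Assume that $\nu\circ\rho=\mu/\sqrt{\det(\mu W^{-1})}$ defines a weight
$\nu\in A_2^R(M)$, for some $R>0$. Let $\widetilde D$ be as in
\eqref{eq:Dtilde}, and let $\widetilde B$ be a $(\mu\oplus\mu\oplus W)$-bounded
and $(\mu\oplus\mu\oplus W)$-accretive multiplier. Then
$\widetilde B\widetilde D$ and $\widetilde D\widetilde B$ are bisectorial,
satisfy quadratic estimates and have bounded $H^\infty$ functional calculus in
$\widetilde\cH$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pullback}, the pair $(\widetilde D,\widetilde B)$ is unitarily
equivalent to a pair $(D,B)$ on $M$ with $B$ bounded and pointwise accretive.
Apply Proposition~\ref{prop:QE} to $B$ and $B^*$, and conclude by (F1) and (F2).
\end{proof}

The usual scaling argument gives the homogeneous estimate in the flat case.

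\begin{cor}
Assume in addition that $M=\R^d$ and $\nu\in A_2(\R^d)$. Then the conclusion of
Theorem~\ref{thm:main} holds for
$\left[\begin{smallmatrix}0&-\mu^{-1}\dv W\\ \nabla&0\end{smallmatrix}\right]$
and every $(\mu\oplus W)$-bounded and $(\mu\oplus W)$-accretive multiplier.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:pullback} we may work on $M$. Extend the multiplier by the
identity on the middle component, call the result $B$, and put
$D_\epsilon z=(\epsilon z_1+\nabla^*z_2,\epsilon z_0,\nabla z_0)$. After a
dilation of $\R^d$, the operator $\epsilon^{-1}D_\epsilon B$ is one to which
Proposition~\ref{prop:QE} applies, with constants independent of $\epsilon>0$.
So $D_\epsilon B$ satisfies \eqref{eq:QE} uniformly. As
$\|D_\epsilon-D_0\|\le\epsilon$, the resolvents converge in norm for each $t$,
and Fatou's lemma gives \eqref{eq:QE} for $D_0B$. Discard the middle component,
on which $D_0B$ vanishes, and use (F1) and (F2).
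\end{proof}

For $d=1$ and $\rho'=\sqrt{\mu/W}$, the map $\rho$ and its inverse are locally
absolutely continuous. The corollary is then the one-dimensional theorem in
\cite[\S1]{BR24}.

\appendix
\section{\texorpdfstring{$W^{1,1}$}{Sobolev} pullbacks}\label{app}

We assume the hypotheses of Theorem~\ref{thm:main}. The unitary equivalence
below is the idea of \cite{BR24}. We only transport the gradient, since the
divergence then follows by taking adjoints.

Let $H^1(\Omega)$ be the space of $u\in L^2(\Omega,\mu)$ with weak gradient in
$L^2(\Omega;\C^d,W)$. All our weighted $L^2$ spaces embed into $L^1_\loc$, so
the gradients on $H^1(\Omega)$ and $H^1(M)$ are closed operators. The hypothesis
on the metric says that $\mathrm d\rho$ is invertible almost everywhere and that
\begin{equation}\label{eq:fibre}
  |W^{1/2}\mathrm d\rho^\star\xi|^2=\mu|\xi|^2 .
\end{equation}
We use three standard facts about a continuous $W^{1,1}_\loc$ map, see
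\cite{EG,Haj}. The chain rule holds when it is followed by a smooth function.
Locally, the map and its derivative agree with a $C^1$ map and its derivative
outside a set of arbitrarily small measure. If the map is injective and sends
null sets to null sets, then the change of variables formula holds.

The last fact gives
\begin{equation}\label{eq:cov}
  \int_\Omega(\psi\circ\rho)\,\mu\dd x=\int_M\psi\dd m
  \qquad\text{for Borel }\psi\ge0 .
\end{equation}
In particular, $\rho^{-1}$ also preserves null sets. Differentiating
$\rho^{-1}\circ\rho=\mathrm{id}$ at density points of sets where both maps agree
with $C^1$ maps, we get $(\mathrm d(\rho^{-1}))\circ\rho=(\mathrm d\rho)^{-1}$
almost everywhere.

\begin{lemma}\label{lem:dense}
The space $C_c^\infty(\Omega)$ is dense in $H^1(\Omega)$, and $C_c^\infty(M)$ is
dense in $H^1(M)$. Hence the adjoints of the two gradients are $-\mu^{-1}\dv W$
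and $-\nu^{-1}\dv\nu$ with their maximal domains, and $\widetilde D$ and $D$ are
self-adjoint.
\end{lemma}

\begin{proof}
As $M$ is complete, there are $\chi_n\in C_c^\infty(M)$ with $0\le\chi_n\le1$,
$\chi_n\to1$ pointwise and $\|\nabla\chi_n\|_\infty\to0$. By \eqref{eq:fibre},
$|W^{1/2}\nabla(\chi_n\circ\rho)|\le\mu^{1/2}\|\nabla\chi_n\|_\infty$.
Multiplying by $\chi_n\circ\rho$ on $\Omega$, and by $\chi_n$ on $M$, we reduce
to functions with compact support.

These we mollify, compare \cite{CMR}. Let $\phi_\epsilon$ be a standard
mollifier, and let $v$ be a vector field supported in a fixed compact subset of
$\Omega$. If $\epsilon$ is small and $\Delta$ is a ball of radius $\epsilon$
near that set, then Cauchy--Schwarz gives
\[
  \int_\Delta|W^{1/2}(\phi_\epsilon*v)|^2\dd x
  \lesssim\Big(\fint_{2\Delta}\fint_{2\Delta}
     |W^{1/2}(x)W^{-1/2}(x')|_{\mathrm{HS}}^2\dd x'\dd x\Big)
  \int_{2\Delta}|W^{1/2}v|^2\dd x .
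\]
The double average equals
$|(\fint_{2\Delta}W)^{1/2}(\fint_{2\Delta}W^{-1})^{1/2}|_{\mathrm{HS}}^2$, which
is bounded because $W\in A_2^\loc$. Summing over a cover with bounded overlap
shows that mollification is uniformly bounded on such fields in $L^2(W)$. It
converges for continuous compactly supported fields, which are dense, so
$\phi_\epsilon*v\to v$ in $L^2(W)$. The same argument applies to $\mu$. It also
applies to $\nu$, in charts, by \eqref{eq:A2} and a partition of unity. Since
mollification commutes with the gradient, both density claims follow.
\end{proof}

\begin{lemma}\label{lem:pullback}
The map
$\sfP(v_0,v_1,v_2)=(v_0\circ\rho,\;v_1\circ\rho,\;\mathrm d\rho^\star(v_2\circ\rho))$
is unitary from $\cH$ onto $\widetilde\cH$. It intertwines the two gradients and
their adjoints, so that $\sfP^{-1}\widetilde D\sfP=D$. Moreover,
$B=\sfP^{-1}\widetilde B\sfP$ is a uniformly bounded and pointwise accretive
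multiplier.
\end{lemma}

\begin{proof}
By \eqref{eq:fibre}, $\sfP$ acts on each fibre as a unitary map multiplied by
$\mu^{1/2}$, when $\C^{2+d}$ carries the inner product given by
$\mu\oplus\mu\oplus W$. This proves the claim about $B$. Together with
\eqref{eq:cov}, it shows that $\sfP$ is unitary.

For $v\in C_c^\infty(M)$, the chain rule gives
$\sfP(0,v,\nabla v)=(0,v\circ\rho,\nabla(v\circ\rho))$. For
$u\in C_c^\infty(\Omega)$, it gives
$\sfP^{-1}(0,u,\nabla u)=(0,u\circ\rho^{-1},\nabla(u\circ\rho^{-1}))$. The
graphs of both gradients are closed, so by Lemma~\ref{lem:dense} the map $\sfP$
takes one graph onto the other. Thus $\sfP$ intertwines the gradients, domains
included. Being unitary, it also intertwines their adjoints.
\end{proof}

\end{document}
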